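# A short proof that Powell's conjecture is stably true

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scharlemann proved that every element of the genus $g$ Goeritz group of $S^3$ becomes a Powell move after one stabilization. We give an elementary proof by cutting and pasting disks. It uses no sweepouts, no Cerf theory, and no previously known generating set for the Goeritz group.

## 1. Introduction

Let $T_g\subset S^3$ be the standard genus $g$ Heegaard surface: a sphere with $g$ unknotted genus one summands, with meridian disks $a_i$ and longitude disks $b_i$. The *Goeritz group* $\mathcal G_g$ consists of the isotopy classes of orientation-preserving homeomorphisms of $S^3$ that preserve each side of $T_g$. The *Powell subgroup* $\mathcal P_g$ is generated by four elements [Po, S1]:

- the flip $D_\omega$ of the first summand;
- the cyclic rotation $D_\eta$ of the summands;
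- the interchange $D_{\eta_{12}}$ of the first two summands;
- the eyeglass twist $D_\theta$, which slides one foot of the first handle around $b_2$.

For $g\le1$ put $\mathcal P_g=\mathcal G_g$. Powell's conjecture asserts that $\mathcal P_g=\mathcal G_g$ for all $g$.

Given $\tau\in\mathcal G_g$, isotope it to fix a small ball centred on $T_g$, and insert a new summand there. The resulting element of $\mathcal G_{g+1}$ preserves $a_{g+1}$. Its coset defines the natural function $\iota^+:\mathcal G_g\to\mathcal G_{g+1}/\mathcal P_{g+1}$.

**Theorem.** *For every $g$, each element of $\mathcal G_{g+1}$ that preserves $a_{g+1}$ lies in $\mathcal P_{g+1}$. In particular, $\iota^+$ is trivial.*

**Previous results.** Powell's conjecture was proved in genus 2 by Goeritz [Go] and in genus 3 by Freedman and Scharlemann [FS]. The triviality of $\iota^+$ is due to Scharlemann [S3]. He deduces it from the theorem of [S2] that eyeglass twists and conjugates of Powell's elements generate $\mathcal G_g$. The long proof of that theorem develops a theory of chamber complexes and uses multiparameter sweepouts.

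In a 2026 preprint, Iguchi [Ig] proves the full conjecture, which also implies the Theorem. His proof uses a homotopically nontrivial sphere in the disk complex, and the graphics of sweepouts whose number of parameters grows with $g$.

**What is new.** The contribution is the proof, which replaces this machinery by one induction on curves in a planar surface (Proposition 3). We do not reprove the unstabilized conjecture. Apart from elementary facts about handlebodies and surfaces, we use only:

- Waldhausen's theorem [Wa] that every Heegaard surface of $S^3$ is standard;
- the Birman exact sequence and the lantern relation [FM].

Waldhausen's original argument is a procedure for finding a destabilizing pair of disks. We show that its output is independent of all choices, modulo Powell moves and one stabilization. Good pairs, the reduction procedure in §4 and the tubing in §5 come from that argument; see Schleimer's exposition [Sch]. Powell classes and the local Lemma 1 are essentially in [FS, Lemma 1.4 and Proposition 3.5], combined with [S1]. We prove Lemma 1 from Powell's four generators in §6.

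## 2. Bases and their classes

We work in the PL category. A *splitting* is a Heegaard surface $F\subset S^3$ whose handlebodies are labelled $A$ and $B$. Homeomorphisms of splittings preserve the labels and the orientation of $S^3$. Up to isotopy, they are determined by their restrictions to $F$.

An *$A$-disk* is a properly embedded disk in $A$, and similarly for $B$. We use the same letter for a disk and its boundary. We write $F_x$ for $F$ compressed along a family $x$ of disjoint disks.

An $A$-disk and a $B$-disk are *dual* if their boundaries meet in a single transverse point. Each is then called *primitive*. A *basis* of a genus $g$ splitting is an unordered set of $g$ mutually disjoint dual pairs.

A dual pair $(a,b)$ exhibits $F$ as the connected sum of $F_a$ (or $F_b$) with a genus one splitting. So any basis of $F_a$ or $F_b$, once isotoped off the summing ball, combines with $(a,b)$ to give a basis of $F$. By Waldhausen's theorem every splitting has a basis. Hence any family of disjoint dual pairs extends to a basis.

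Every basis is the image of the standard basis $\{(a_i,b_i)\}$ under a homeomorphism $h$ of splittings. It determines $h$ up to the group $\mathcal B_g\subset\mathcal G_g$ of elements that permute the standard pairs. This group is generated by $D_\omega,D_\eta,D_{\eta_{12}}$. Indeed, the last two realize all braids of the summands over the sphere, and a mapping class of one summand that preserves $a_i$ and $b_i$ is a power of its flip.

If $f\in\mathcal G_{g+1}$ preserves $a_{g+1}$, then compressing along $a_{g+1}$ gives an element $\bar f\in\mathcal G_g$. The homomorphism $f\mapsto\bar f$ is onto.

**Lemma 1.** *If $f\in\mathcal G_{g+1}$ preserves $a_{g+1}$ and $\bar f\in\mathcal P_g$, then $f\in\mathcal P_{g+1}$. The same holds with $b_{g+1}$ in place of $a_{g+1}$.*

Define the subgroup
$$\mathcal Q_g=\{\bar f: f\in\mathcal P_{g+1}\text{ preserves }a_{g+1}\}.$$
By Lemma 1 we have $\mathcal P_g\subset\mathcal Q_g$, and for every $f$ preserving $a_{g+1}$,
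$$f\in\mathcal P_{g+1}\iff\bar f\in\mathcal Q_g.\tag{1}$$
So the Theorem says that $\mathcal Q_g=\mathcal G_g$.

Two bases, given by $h$ and $h'$, are in the same *Powell class* if $h^{-1}h'\in\mathcal P_g$. They are in the same *stable class* if $h^{-1}h'\in\mathcal Q_g$. By (1), adjoining a dual pair $(a,b)$ defines an **injection**
$$\operatorname{st}_a:\{\text{stable classes on }F_a\}\longrightarrow\{\text{Powell classes on }F\},$$
which does not depend on $b$.

We prove $\mathcal Q_g=\mathcal G_g$ by induction on $g$. It is trivial for $g\le1$. **Throughout §§3–5, fix $g\ge2$ and assume $\mathcal Q_{g-1}=\mathcal G_{g-1}$.** Then, on a genus $g$ splitting, all bases containing a given primitive $A$-disk $a$ lie in one Powell class. We write $[a]$ for their stable class.

## 3. Good pairs and transport

A *good pair* $(x,y)$ of length $m$ consists of a sequence $x=(x_1,\dots,x_m)$ of disjoint $A$-disks and a sequence $y=(y_1,\dots,y_m)$ of disjoint $B$-disks such that
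$$x_i\text{ is dual to }y_i,\qquad x_i\cap y_j=\emptyset\ \text{ for }i<j.$$
We say that $x$ is *good*, that $y$ is a *dual* of $x$, and that $x_i$ and $y_i$ are *partners*. Deleting a disk and its partner leaves a good pair. We write $x-x_j$ for $x$ with $x_j$ deleted, and $x+a$ for $x$ with $a$ inserted in some position.

A regular neighbourhood of $F\cup x\cup y$ is bounded by $F_x$ and $F_y$. It is built on $F_x$ by attaching 1-handles and 2-handles in the order $x_m,y_m,\dots,x_1,y_1$. These cancel in pairs, so the neighbourhood is a product.

Thus $F_x$ and $F_y$ are splittings, and pushing through the product gives a homeomorphism between them, unique up to isotopy. We call it *transport*. Two curves correspond under transport when they are homotopic in the product. If $x$ and $x'$ have the same dual $y$, up to order, we also call the composite $F_x\to F_y\to F_{x'}$ transport. We record two observations.

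**(T1)** A *slide* replaces $y_i$ by its band sum with a copy of $y_j$, where $j>i$, along an arc that misses $x_1,\dots,x_i$ and whose interior misses $y$. The pair stays good. The compression body determined by $y$ is unchanged, so $F_y$ and transport are unchanged.

Sliding over $y_j$ along arcs of $x_j$ removes all points of $x_j\cap y$ except $x_j\cap y_j$. Doing this for $j=1,\dots,m$ in turn makes the pairs $(x_j,y_j)$ mutually disjoint. In particular, if $x+a$ is good, then $a$ is primitive on $F_x$.

**(T2)** Suppose that $x$ and $x'$ have the same dual $y$, up to order and slides, and that they share a set $S$ of disks. Suppose that $x\setminus S$ and $x'\setminus S$ have the same set $y^0$ of partners, and that $y^0$ misses $S$. Then transport $F_x\to F_{x'}$ can be computed on the splitting $F_S$, using $y^0$. Indeed, $(F_S)_{y^0}$ cuts each product region into two products, and the part adjacent to $F_y$ is traversed once in each direction.

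There are two *moves* between good pairs. In each, both the old and the new pair are required to be good.

- An *exchange* replaces one disk $x_i$ by a disk disjoint from it, and keeps $y$.
- A *swap* transposes $(x_i,y_i)$ and $(x_{i+1},y_{i+1})$. Here transport is the identity.

Say that stable classes $s$ on $F_{S+a}$ and $s'$ on $F_{S+a'}$ *match* if $\operatorname{st}_a s=\operatorname{st}_{a'}s'$ on $F_S$. By injectivity, each class matches at most one class on the other surface.

**Lemma 2.** *Let $F_S$ have genus $g+1$ in (a), (b), (d), and genus $g$ in (c).*

*(a) If $S+a$ and $S+a'$ differ by an exchange, then stable classes on $F_{S+a}$ and $F_{S+a'}$ match if and only if they correspond under transport.*

*(b) If $S+a+a'$ is good, then $[a']$ on $F_{S+a}$ matches $[a]$ on $F_{S+a'}$.*

*(c) If $S+a+a'$ is good, or if $S+a$ and $S+a'$ differ by an exchange, then $[a]=[a']$ on $F_S$.*

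*(d) If $S+a+c$ and $S+a'+c$ differ by an exchange, then $[c]$ on $F_{S+a}$ matches $[c]$ on $F_{S+a'}$.*

*Proof.* If $S+a+a'$ is good, then by (T1) the disks $a,a'$ lie in disjoint dual pairs on $F_S$, and hence in one basis. This proves (b) and the first half of (c).

For an exchange at position $i$, slide as in (T1) along the disks in positions $i+1,i+2,\dots$. Both pairs stay good, and the common partner $b$ of $a$ and $a'$ becomes disjoint from $S$. By (T2), transport is $H_a\to H_b\to H_{a'}$, where $H=F_S$.

Take any basis $E$ of $H_b$. Combining it with $(a,b)$, or with $(a',b)$, gives two bases of $H$. They lie in one Powell class, by Lemma 1 applied to $b$. This proves the second half of (c). Their remaining pairs are the transports of $E$ to $H_a$ and $H_{a'}$, so classes that correspond under transport match. Injectivity gives the converse, proving (a).

For (d), parts (b) and (c) give
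$$\operatorname{st}_a[c]=\operatorname{st}_c[a]=\operatorname{st}_c[a']=\operatorname{st}_{a'}[c].\qquad\square$$

By (a), transport of stable classes across an exchange does not depend on the common dual. This is the purpose of the one stabilization in the Theorem.

## 4. The main induction

Let $F$ be a splitting of genus $g+m$, with a fixed good pair $(v,w)$ of full length $g+m$. Call a good pair $(x,y)$ *admissible* if
$$x\cap v=\emptyset\quad\text{and}\quad y\cap w=\emptyset.$$
We then also call $x$ admissible, and $y$ an admissible dual of $x$.

**Proposition 3.** *One can assign to each admissible sequence $x$ of length $m$ a stable class $\sigma(x)$ on $F_x$ so that:*

*(i) if $x+a$ is admissible, then $\sigma(x)=[a]$;*

*(ii) if admissible pairs $(x,y)$ and $(x',y')$ differ by a move, then transport carries $\sigma(x)$ to $\sigma(x')$.*

*Proof.* We induct on $m$. Put $z=v_1$. Deleting $(v_1,w_1)$ leaves a good pair of full length on $F_z$. If $m>0$, let $\sigma'$ be the assignment for $F_z$ given by induction. If $m=0$, the argument below never uses $\sigma'$.

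The curves $w$ are independent in homology, so they cut $F$ into a connected planar surface $P$, and their disks cut $B$ into a ball. Hence disjoint simple closed curves in $P$ bound disjoint $B$-disks missing $w$. We may therefore treat admissible duals as systems of curves in $P$. The curve $z$ meets $w$ once, so it becomes an arc in $P$. This arc misses every admissible $x$.

**Reduction.** Let $(x,y)$ be admissible, of any length. Suppose an arc in $P$ meets $y_i$ exactly in its endpoints and misses $x_1,\dots,x_i$. Since $y_i$ separates $P$, cutting and pasting along the arc splits $y_i$ into two curves. A *surgery* replaces $y_i$ by the one containing the point $x_i\cap y_i$.

The curves $y$ divide $P$ in the pattern of a tree, and $z$ traces a path in this tree.

- If $z$ crosses some curve twice, the path backtracks, so two consecutive crossings lie on the same curve. Do surgery along the arc of $z$ between them.
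- Otherwise, if there are two consecutive crossings, on $y_i$ and $y_j$ with $i<j$, slide $y_i$ over $y_j$ along the arc between them.

Each step keeps the pair admissible and lowers $|y\cap z|$. So $x$ has an admissible dual that is *reduced*, meaning $|y\cap z|\le1$. For a reduced dual there are two possibilities.

- *$y$ misses $z$.* Then $(z,x)$ is good, with dual $(w_1,y)$, and $(x,y)$ is admissible on $F_z$.
- *Some $y_j$ meets $z$.* Call $x_j$ the *pivot*. Replacing $x_j$ by $z$ is an exchange, and $(x-x_j,\,y-y_j)$ is admissible on $F_z$.

**Definition of $\sigma$.** For $x$ of length $m$, choose a reduced dual. If there is no pivot, put $\sigma(x)=[z]$. If the pivot is $x_j$, let $\sigma(x)$ be the class that matches $\sigma'(x-x_j)$ on $F_{x-x_j+z}$. This class exists by Lemma 2(a).

**Independence of the reduced dual.** Suppose first that some admissible dual of $x$ misses $z$, and that another reduced dual has pivot $x_j$. Then $x$ is admissible on $F_z$, so (i) for $F_z$ gives $\sigma'(x-x_j)=[x_j]$. This matches $[z]$ by Lemma 2(b). So every reduced dual gives $\sigma(x)=[z]$.

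Now suppose that no admissible dual misses $z$. It suffices to show that all reduced duals have the same pivot. Suppose that $y$ has pivot $x_j$ and $y'$ has a different pivot. Replace $y_j$ by $y'_j$. The resulting curves all miss $z$ and meet $x$ as a dual should, though they may meet each other.

For $i=m-1,\dots,1$ in turn, do surgery on the $i$th curve along arcs of the later curves, until it is disjoint from them. These arcs miss $x_1,\dots,x_i$, and each surgery lowers the number of crossings with the later curves. The result is an admissible dual missing $z$, a contradiction.

**Property (i).** Choose a reduced dual of $x+a$. Deleting the partner of $a$ leaves a reduced dual of $x$.

If $x+a$ has no pivot, or has pivot $a$, then $\sigma(x)=[z]=[a]$ by Lemma 2(c). If its pivot is $x_j$, then $x-x_j+a$ is admissible on $F_z$, so $\sigma'(x-x_j)=[a]$. By Lemma 2(d) this matches $[a]$ on $F_x$, so again $\sigma(x)=[a]$.

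**Property (ii).** Let the move be at position $i$. The duals $y$ and $y'$ consist of the same curves. The assertion does not depend on the choice of these curves: this is clear for a swap, and is Lemma 2(a) for an exchange. We may therefore carry out any reduction step that suits both pairs.

Only two kinds of step fail to suit both. For an exchange, a surgery may separate the points $y_i\cap x_i$ and $y_i\cap x'_i$. For a swap, a slide may involve both $y_i$ and $y_{i+1}$, but another slide is available whenever $z$ crosses a third curve. So we arrive at one of four cases.

*Case 1: the move is an exchange, and a surgery separates the two points.* The two halves of $y_i$ serve as partners for $x_i$ and $x'_i$, so $x+x'_i$ is admissible. By (i), $\sigma(x)=[x'_i]$ and $\sigma(x')=[x_i]$. Apply Lemma 2(b) and (a).

*Case 2: $y$ misses $z$.* Both classes are $[z]$. For a swap we are done. For an exchange, apply Lemma 2(d) and (a).

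*Case 3: $y$ meets $z$ once.* Delete from each pair its pivot and the pivot's partner. This leaves admissible pairs on $F_z$, with first sequences $\tilde x$ and $\tilde x'$, which are equal or differ by a move. Consider the classes
$$\sigma(x),\qquad\sigma'(\tilde x),\qquad\sigma'(\tilde x'),\qquad\sigma(x').$$
The first two have the same transport to $F_y$, by the definition of $\sigma$ and Lemma 2(a). So do the last two. So do the middle two, by (ii) for $F_z$ and (T2) with $S=\{z\}$. Hence $\sigma(x)$ and $\sigma(x')$ correspond.

*Case 4: the move is a swap, and $y\cap z$ consists of one point on $y_i$ and one on $y_{i+1}$.* Let $y^*$ be the band sum of these two curves along the arc of $z$ between them. One slide in each pair gives the reduced duals
$$(\dots,y^*,y_{i+1},\dots)\ \text{ for }x,\qquad(\dots,y^*,y_i,\dots)\ \text{ for }x'.$$
Their pivots are $x_{i+1}$ and $x_i$, respectively. The pairs left on $F_z$ differ by exchanging $x_i$ for $x_{i+1}$, with common partner $y^*$. Slides do not change $F_y$, so the argument of Case 3 applies. $\square$

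**Corollary 4.** *Let $(x,y)$ and $(x',y')$ be admissible pairs of length $m$. Suppose any two of their disks on the same side of $F$ are equal or disjoint.*

*(a) If $y'$ is a reordering of $y$, then transport carries $\sigma(x)$ to $\sigma(x')$.*

*(b) If $x'$ is a reordering of $x$, then $\sigma(x)=\sigma(x')$.*

*Proof.* (a) Start from $(x,y)$. For $k=1,\dots,m$, exchange the current partner of $y'_k$ for $x'_k$ if they differ, and swap this pair forward to position $k$. These are moves because $x'_k$ misses $y'_{k+1},\dots,y'_m$. Apply (ii).

(b) For $k=m,\dots,1$, replace the current partner of $x'_k$ by $y'_k$, and swap this pair back to position $k$. The pair stays good because $y'_k$ misses $x'_1,\dots,x'_{k-1}$. Changing the dual does not affect $\sigma$, and by (ii) neither do the swaps. $\square$

## 5. Proof of the Theorem

We must show that any two bases $(a,b)$ and $(c,d)$ of $G=T_g$ lie in the same stable class. Here each of $a,b,c,d$ is a family of $g$ disks.

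**Tubing.** Put the disks in general position and remove circles of intersection by isotopy. Then $a\cap c\subset A$ and $b\cap d\subset B$ consist of arcs, say $m$ in all. Tube $G$ along all these arcs, obtaining a surface $F$ of genus $g+m$.

The tubes cut the disks into *pieces*. The surface $F$ is a splitting: $A$ with its arcs drilled out is cut into a ball by the pieces of $a$, and the other tubes add 1-handles to it. The same holds for $B$.

Let $q$ be the family of cross-sectional disks of the tubes drilled in $A$. These are $B$-disks of $F$. Let $p$ be the corresponding family for the tubes drilled in $B$. These are $A$-disks of $F$. Then
$$p\cap q=\emptyset\qquad\text{and}\qquad(F_p)_q=G.$$
The disks of $p$ and the pieces of $a$ and $c$ are mutually disjoint. So are the disks of $q$ and the pieces of $b$ and $d$.

**Good pairs on $F$.** The pieces of $a_i$ form a tree. Root it at the piece $a_i^\circ$ containing $a_i\cap b_i$. Let $a^\circ$ be the family of roots, and let $\hat a$ be the family of all other pieces of $a$. Use the same notation for $b,c,d$.

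Give each piece in $\hat a$, as partner, the disk of $q$ on the arc separating it from its parent. A disk of $q$ meets only the two pieces of $a$ adjacent to its arc, once each. So $(\hat a,q)$ is a good pair when children precede parents. Likewise $(p,\hat b)$ is good when parents precede children.

Write concatenation of pairs as juxtaposition. Since $a$ and $b$ meet only in their roots, and likewise $c$ and $d$, the pairs
$$(\hat a,q)(a^\circ,b^\circ)(p,\hat b)\qquad\text{and}\qquad(\hat c,q)(c^\circ,d^\circ)(p,\hat d)$$
are good, of length $g+m$. Take $(v,w)$ to be a parallel copy of the first. Then every good pair made from the disks just named is admissible. Proposition 3(i) gives
$$\sigma(\hat a,p)=[a_1^\circ],\qquad\sigma(\hat c,p)=[c_1^\circ].\tag{2}$$

**Comparison.** Consider the three pairs
$$(\hat a,q)(p,\hat b),\qquad(p,\hat b)(\hat c,q),\qquad(\hat c,q)(p,\hat d).$$
The middle one is good because $p\cap q=\emptyset$. The first two have the same $B$-disks, and the last two have the same $A$-disks. By Corollary 4, the two classes in (2) correspond under transport. By (T2) with $S=p$, they have the same transport to $(F_p)_q=G$.

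The surface $F_{\hat a,p}$ is obtained by pushing $G$ into $A$ across the subdisks that make up $a\setminus a^\circ$. This isotopy carries $a_1$ to $a_1^\circ$, so the transport of $[a_1^\circ]$ to $G$ is $[a_1]$. Similarly, the transport of $[c_1^\circ]$ is $[c_1]$.

Hence $[a_1]=[c_1]$, and the two bases lie in the same stable class. Therefore $\mathcal Q_g=\mathcal G_g$, which completes the induction. $\square$

## 6. Proof of Lemma 1

This section is independent of §§3–5. Write $t_e$ for the Dehn twist about a curve $e$. A *standard eyeglass twist* is a product $t_e\,t_{a_i}^{-1}t_{b_j}^{-1}$, where $i\ne j$ and $e$ is a band sum of $a_i$ and $b_j$ along an arc whose interior misses the standard basis.

By change of coordinates, these twists are all conjugate under $\mathcal B_g$, and $D_\theta$ or its inverse is one of them. So they generate $\mathcal P_g$ together with $\mathcal B_g$. This description is symmetric in $A$ and $B$, so we need only treat $a_{g+1}$. The case $g=0$ is trivial.

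Write $(a,b)=(a_{g+1},b_{g+1})$. The generators of $\mathcal P_g$ just described lift to elements of $\mathcal P_{g+1}$ preserving $a$. So it suffices to show that the kernel $K$ of $f\mapsto\bar f$ equals $R=K\cap\mathcal P_{g+1}$.

Compress along $a$ and shrink the two scars to points $u,u'\in T_g$. The curve $b$ becomes an arc $\beta$ joining them. The resulting map from $K$ to the mapping class group of $(T_g,\{u,u'\})$ is injective. Indeed, an element of its kernel is a power $t_a^k$, and $t_a^k(b)$ is null-homologous in $B$ only for $k=0$. We regard $K$ as a subgroup of this mapping class group.

**Step 1.** *$R$ contains every mapping class that preserves $\beta$ and becomes trivial when $u,u'$ are forgotten.*

By the Birman exact sequence, such classes are generated by the half twist about $\beta$ and by the pushes of $\beta$ around standard loops parallel to the curves $d\in\{a_i,b_i\}$, $i\le g$. The half twist is the flip of the last summand, so it lies in $R$.

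Let $c\subset T_{g+1}$ bound a neighbourhood of $a\cup b$. The push around $d$ is induced by $t_{d'}t_d^{-1}$, where $d'$ is a band sum of $d$ and $c$ along an arc whose interior misses the standard basis. The curves $d,d'$ bound a genus one surface containing $a\cup b$. Cut it along $a$ if $d=b_i$, and along $b$ if $d=a_i$. The lantern relation in the resulting four-holed sphere reads
$$t_{d'}t_d^{-1}=t_c\,\theta\,\theta',$$
where $\theta,\theta'$ are standard eyeglass twists, one for each side of the cut. Since $t_c\in\mathcal B_{g+1}$, the push lies in $R$.

**Step 2.** *Let $\ell\subset T_g$ be a simple loop with $\ell\cap\beta=\{u\}$. If $\ell$ bounds a $B$-disk of $T_g$, then the push of $u$ around $\ell$ lies in $R$.*

Call a simple loop meeting $\beta$ only at $u$ *Powell* if its push lies in $R$. This property depends only on the isotopy class of the loop in $T_g$. To see this, let $\ell,\ell'$ be isotopic. If $\beta$ lies on corresponding sides of them, an isotopy of $T_g$ carries $(\ell,\beta)$ to $(\ell',\beta)$. The two pushes are then conjugate by an element from Step 1. Changing the side on which $\beta$ lies multiplies the loop by a small loop around $u'$, whose push is $t_c^{\pm1}\in R$.

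Trivial curves are therefore Powell. So are $b_1,\dots,b_g$, whose pushes can be taken to be standard eyeglass twists. A band sum of two disjoint Powell curves is Powell, since with $u$ placed on the band its loop is the product of theirs.

Finally, every $B$-disk is an iterated band sum of trivial disks and copies of the $b_i$. This is clear if it misses the $b_i$, since they cut $T_g$ into a planar surface. Otherwise, after circles of intersection are removed, an outermost subdisk of some $b_i$ splits it into two disks with fewer arcs of intersection. It is a band sum of these two, and we induct.

**Step 3.** *$R$ acts transitively on the isotopy classes of disks dual to $a$.*

First let $b'$ be a dual disk disjoint from $b$, with arc $\beta'$. The circle $\beta\cup\beta'$ bounds a $B$-disk of $T_g$, made of $b$, $b'$ and a band through the neighbourhood of $a$. Move this circle slightly to one side, keeping $u$ fixed. Pushing $u$ around the resulting loop, out along $\beta$ and back along $\beta'$, carries $\beta$ to $\beta'$. By Step 2 this push lies in $R$. It carries $b$ to some $t_a^k(b')$, and $k=0$ because this curve bounds in $B$.

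Any dual disk $b'$ is joined to $b$ by a sequence of dual disks, each disjoint from the next. Indeed, we may assume that $b\cap b'$ consists of arcs. Choose an outermost subdisk of $b'$ that misses the point $b'\cap a$. Split $b$ along it, and keep the half containing $b\cap a$. The new dual disk is disjoint from $b$ and meets $b'$ in fewer arcs. Repeating this gives the sequence, and transitivity follows.

Now let $f\in K$. By Step 3 there is $r\in R$ such that $r^{-1}f$ preserves $b$, and hence $\beta$. By Step 1, $r^{-1}f\in R$. Thus $K=R$. $\square$

## References

[FM] B. Farb and D. Margalit, *A Primer on Mapping Class Groups*, Princeton University Press, 2012.

[FS] M. Freedman and M. Scharlemann, *Powell moves and the Goeritz group*, arXiv:1804.05909.

[Go] L. Goeritz, *Die Abbildungen der Brezelfläche und der Vollbrezel vom Geschlecht 2*, Abh. Math. Sem. Univ. Hamburg 9 (1933), 244–259.

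[Ig] D. Iguchi, *A proof of Powell's conjecture on the Goeritz group of $S^3$*, arXiv:2605.21905.

[Po] J. Powell, *Homeomorphisms of $S^3$ leaving a Heegaard surface invariant*, Trans. Amer. Math. Soc. 257 (1980), 193–216.

[S1] M. Scharlemann, *One Powell generator is redundant*, arXiv:1908.00479.

[S2] M. Scharlemann, *Generating the Goeritz group of $S^3$*, arXiv:2011.10613.

[S3] M. Scharlemann, *Powell's conjecture on the Goeritz group of $S^3$ is stably true*, Algebr. Geom. Topol. 25 (2025), 3775–3787.

[Sch] S. Schleimer, *Waldhausen's Theorem*, Geom. Topol. Monogr. 12 (2007), 299–317.

[Wa] F. Waldhausen, *Heegaard-Zerlegungen der 3-Sphäre*, Topology 7 (1968), 195–203.
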